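\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\area{\operatorname{area}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\H{\mathbb{H}}
\def\CC{\widehat{\mathbb C}}
\def\Speiser{\mathcal{S}}
\def\B{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Multipliers of fixed points of meromorphic functions in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langley and Zheng showed that a meromorphic function in the Eremenko-Lyubich class whose order exceeds $\sigma>0$ has infinitely many fixed points $\xi$ with $|f'(\xi)|>|\xi|^{\sigma/2}$. We find the sharp form of this estimate. If the characteristic grows like $r^\rho$, then the multipliers reach the size $|\xi|^{\rho/2}\sqrt{\log|\xi|}$. For every $\rho>0$ there is a function with only three singular values for which they are never larger, up to a constant factor. We also obtain the sharp bound when the poles have bounded multiplicity.
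\end{abstract}

\section{Introduction and main results}\label{intro}

Let $f\colon\C\to\CC$ be meromorphic and transcendental. If $f(\xi)=\xi$, then $\xi$ is a fixed point of $f$ and $f'(\xi)$ is its multiplier. The fixed point is repelling if $|f'(\xi)|>1$. For the role of fixed points in iteration theory see~\cite{Bergweiler1993}. In general $f$ need not have any fixed point, as $z+e^z$ shows.

Much more can be said if the singular values of $f$, meaning its critical and asymptotic values, are restricted. We say that $f$ is in the Eremenko-Lyubich class $\B$ if its finite singular values form a bounded set, and in the Speiser class $\Speiser$ if there are only finitely many of them. By $\Speiser_3$ we denote the set of functions with exactly three singular values in~$\CC$.

We use the standard notation of Nevanlinna theory~\cite{Goldberg2008}. In particular, $T(r,f)$ is the characteristic and
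\[
\rho(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log r}
\]
is the order of~$f$. We write $A\asymp B$ if $A/B$ stays between two positive constants. The letter $\xi$ always denotes a fixed point, and sums and limits in $\xi$ are taken over the fixed points of the function in question.

The expansion estimate of Eremenko and Lyubich~\cite{Eremenko1992}, which also holds for meromorphic functions~\cite{Bergweiler1995,Rippon1999}, implies that if $f\in\B$, then
\begin{equation}\label{EL}
|f'(\xi)|\geq c\log|\xi|
\end{equation}
for some $c>0$ and all large~$\xi$. Langley and Zheng~\cite{Langley1998} proved that every $f\in\B$ has infinitely many fixed points, and that some of them are far more repelling than~\eqref{EL} suggests. For entire $f$ they bounded the multipliers from below in terms of the maximum modulus. For meromorphic $f$ their result is the following.

\begin{theorema}\label{thma}
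Let $f\in\B$ and $0<\sigma<\rho(f)$. Then $|f'(\xi)|>|\xi|^{\sigma/2}$ for infinitely many fixed points~$\xi$.
\end{theorema}

This work was extended to rational and other small targets by Clifford~\cite{Clifford2005} and Nicks~\cite{Nicks2009}. Bergweiler and Liu~\cite{BergweilerLiu} estimated multipliers of periodic points of arbitrary entire functions.

Langley and Zheng call their estimates ``fairly sharp''. An elliptic function whose poles all have multiplicity $M$ has order $2$ and satisfies $|f'(\xi)|\asymp|\xi|^{1+1/M}$. So for order $2$ the exponent in Theorem~\ref{thma} can be approached, although these examples do not attain it. We know of no answer in the literature to the general question of how small the multipliers of a function of given growth can be, either in $\B$ or in~$\Speiser$. We answer this question up to constant factors.

Our first result improves Theorem~\ref{thma}.

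\begin{theorem}\label{theorem1}
There is an absolute constant $C$ such that if $f\in\B$, then
\begin{equation}\label{sum}
\sum_{r\leq|\xi|<2r}\frac{1}{|f'(\xi)|^2}\leq\frac{C}{\log r}
\end{equation}
for all large~$r$. Moreover, for each $\rho>0$ there is $c_\rho>0$, depending only on~$\rho$, such that
\begin{equation}\label{lower}
\limsup_{\xi\to\infty}\frac{|f'(\xi)|^2}{|\xi|^{\rho}\log|\xi|}\geq c_\rho\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho}.
\end{equation}
\end{theorem}

The main result says that~\eqref{lower}, including the logarithm, cannot be improved for any~$\rho$, not even in~$\Speiser_3$.

\begin{theorem}\label{theorem2}
For every $\rho\in(0,\infty)$ there exists $f\in\Speiser_3$ with $T(r,f)\asymp r^\rho$ such that
\begin{equation}\label{upper}
|f'(\xi)|=O\!\left(|\xi|^{\rho/2}\sqrt{\log|\xi|}\right)\quad\text{as }\xi\to\infty.
\end{equation}
\end{theorem}

For order zero it is~\eqref{EL} that is sharp.

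\begin{theorem}\label{theorem3}
There exists $f\in\Speiser_3$ of order $0$ such that $|f'(\xi)|\asymp\log|\xi|$ as $\xi\to\infty$.
\end{theorem}

These three theorems immediately give the best exponent in Theorem~\ref{thma}.

\begin{corollary}\label{cor1}
Let $\rho\in[0,\infty)$. The minimum of
\[
\limsup_{\xi\to\infty}\frac{\log|f'(\xi)|}{\log|\xi|}
\]
over all $f\in\B$ of order $\rho$ equals $\rho/2$, and it is attained in~$\Speiser_3$.
\end{corollary}

In the examples for Theorems~\ref{theorem2} and~\ref{theorem3}, a pole $a$ has multiplicity comparable to $\log|a|$. With bounded multiplicities the answer is different.

\begin{theorem}\label{theorem4}
Let $M\in\N$ and $\rho\in(0,\infty)$.
\begin{itemize}
\item[$(a)$] Suppose that $f\in\B$ has only finitely many poles of multiplicity greater than $M$ and does not have the asymptotic value~$\infty$. Then there is $c=c(f,M,\rho)>0$ such that
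\[
\limsup_{\xi\to\infty}\frac{|f'(\xi)|^2}{|\xi|^{\rho+2/M}}\geq c\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho}.
\]
\item[$(b)$] There exists $f\in\Speiser_3$ without asymptotic values such that every pole has multiplicity~$M$, $T(r,f)\asymp r^\rho$ and $|f'(\xi)|=O(|\xi|^{\rho/2+1/M})$ as $\xi\to\infty$.
\end{itemize}
\end{theorem}

The function $e^z$ shows that the hypothesis on asymptotic values is needed in~$(a)$. We do not determine the best values of the constants in these theorems.

The lower bounds come from a comparison of areas, similar to the one that Bergweiler and Kotus~\cite[Lemma~3.1]{Bergweiler2012} used for poles. The examples are compositions of a periodic function with a conformal map, continued by reflection. This is a variant of the method of MacLane~\cite{MacLane1947} and Vinberg~\cite{Vinberg1989}; see~\cite{Eremenko2026} for a version with the modular function. Bergweiler and Cui~\cite{BergweilerCui} combined that method with an elliptic function to obtain functions in $\Speiser_3$ of arbitrary order. From their paper we also take the substitution $z\mapsto z^N$ for large orders and the way of producing poles of multiplicity~$M$. They only had to estimate the poles in a sector, while we have to control every pole. For this reason we replace their comb domain by a union of cells of a grid, and estimate the conformal map up to the boundary. We also replace the elliptic function by a simply periodic one whose poles have growing multiplicities.

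\section{Preliminary results}\label{prelim}

The letters $c$ and $C$ denote positive constants which may change from one occurrence to the next. We write $D(a,r)$ for an open disk, $\D=D(0,1)$ and $\H=\{z\colon\re z>0\}$.

\subsection{The hyperbolic metric}\label{subsec1}

For a simply connected domain $U\neq\C$, let $\lambda_U$ be the density of the hyperbolic metric and $d_U$ the hyperbolic distance. We normalize so that $\lambda_\D(z)=2/(1-|z|^2)$ and $\lambda_\H(z)=1/\re z$. Parts $(a)$ and $(b)$ of the next lemma are the theorems of Koebe and Harnack, see~\cite[Chapter~1]{Pommerenke1992}, and $(c)$ follows from~$(a)$.

\begin{lemma}\label{hyp}
Let $z,z'\in U$ and $d=d_U(z,z')$.
\begin{itemize}
\item[$(a)$] We have $\frac12\leq\lambda_U(z)\dist(z,\partial U)\leq2$.
\item[$(b)$] We have $\lambda_U(z')\leq e^{2d}\lambda_U(z)$. If $v$ is positive and harmonic in~$U$, then $v(z')\leq e^dv(z)$.
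\item[$(c)$] If $0\notin U$, then $|z|\lambda_U(z)\geq\frac12$ and $|z'|\leq e^{2d}|z|$.
\end{itemize}
\end{lemma}

\subsection{Large values of functions in the Eremenko-Lyubich class}\label{subsec2}

Let $f\in\B$. Choose $R>1$ such that the finite singular values lie in $D(0,R/2)$ and such that $R>|f(0)|$, unless $0$ is a pole. The following description is standard; see~\cite{Eremenko1992,Rippon1999}.

\begin{lemma}\label{components}
Let $U$ be a component of $\{z\colon R<|f(z)|\leq\infty\}$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $U$ is bounded and there are $m\in\N$ and a conformal map $h\colon\D\to U$ with $f(h(\zeta))=R\zeta^{-m}$.
\item[$(ii)$] There is a conformal map $h\colon\H\to U$ with $f(h(w))=Re^w$. In this case $\infty$ is an asymptotic value and we put $m=\infty$.
\end{itemize}
\end{lemma}

Put $s_m(x)=m\sinh(x/m)$ for $m\in\N$ and $s_\infty(x)=x$. For $x>0$, the value $s_m(x)$ increases with $x$ and decreases with~$m$. Computing $\lambda_U$ by means of $h$ we find in both cases that
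\begin{equation}\label{formula}
\left|\frac{f'(z)}{f(z)}\right|=\lambda_U(z)\,s_m\!\left(\log\frac{|f(z)|}{R}\right)
\end{equation}
if $z\in U$ is not a pole. If $0\notin U$, then Lemma~\ref{hyp}\,$(c)$ yields
\begin{equation}\label{expansion}
\left|\frac{zf'(z)}{f(z)}\right|\geq\frac12\log\frac{|f(z)|}{R}.
\end{equation}
This is the estimate of Eremenko and Lyubich, with the constant found by Rempe~\cite{Rempe2021}. By the choice of~$R$, a component containing $0$ is bounded. Hence~\eqref{expansion} holds whenever $z$ is large and $R<|f(z)|<\infty$. In particular we have~\eqref{EL}, and all large fixed points are simple zeros of $f(z)-z$.

The next lemma is due to Langley and Zheng~\cite{Langley1998}. We include its short proof.

\begin{lemma}\label{frequency}
Let $f\in\B$ and let $N(r)$ be the integrated counting function of the zeros of $f(z)-z$. Then $T(r,f)\leq2N(2r)$ for large~$r$.
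\end{lemma}

\begin{proof}
Put $F(z)=f(z)-z$. If $z$ is large and $|F(z)|\leq1$, then $|f'(z)|\geq2$ by~\eqref{expansion}, and so $|F'(z)|\geq1$. Thus $m(r,1/F)\leq m(r,F'/F)$ for large~$r$. The first main theorem and the lemma on the logarithmic derivative now give $(1-o(1))T(r,f)\leq N(r)$ outside a set of finite measure. For large~$r$, the interval $[r,2r]$ is not contained in this set, and the claim follows by monotonicity.
\end{proof}

\subsection{A periodic function with poles of growing multiplicity}\label{subsec3}

Let $J(\zeta)=\frac12(\zeta+1/\zeta)$. This function maps $\D$ conformally onto $\CC\setminus[-1,1]$. For $j,k\in\Z$ let
\[
Q_{j,k}=\{x+iy\colon j<x<j+1,\ k<y<k+1\}.
\]
Let $(n_j)_{j\in\Z}$ be a sequence of odd positive integers with $n_{j+1}/n_j\in\{1,3\}$, and put $m_j=(3n_j+n_{j+1})/2$. Thus $m_j=2n_j$ or $m_j=3n_j$.

\begin{lemma}\label{grid}
There exist a meromorphic function~$G$, a homeomorphism $\phi$ of $\C$ which maps each strip $\{w\colon k<\im w<k+1\}$ onto itself, and real numbers $x_j$ with $x_0=0$ and $c\leq x_{j+1}-x_j\leq C$, with the following properties. Put $P_{j,k}=\phi(Q_{j,k})$ and let $p_{j,k}$ be the image of the center of $Q_{j,k}$ under~$\phi$.
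\begin{itemize}
\item[$(a)$] On $\overline{P_{j,k}}$ we have $G=J(\eta^{m_j})$, where $\eta\colon\overline{P_{j,k}}\to\overline\D$ is a homeomorphism which is conformal in $P_{j,k}$ and satisfies $\eta(p_{j,k})=0$. At the vertices $\phi(j+ik)$ we have $G=\pm1$.
\item[$(b)$] We have $D(p_{j,k},c)\subset P_{j,k}$ and $\overline{P_{j,k}}\subset D(x_j+ik,C)$.
\item[$(c)$] The hyperbolic distance from $p_{j,k}$ to $p_{j+1,k}$ in the interior of $\overline{P_{j,k}}\cup\overline{P_{j+1,k}}$ is at most~$C$.
\end{itemize}
\end{lemma}

\begin{proof}
We subdivide the sides of the squares by piecewise linear changes of angle, a device familiar from quasiconformal folding~\cite{Bishop2015}.

Let $\eta_0$ map $Q_{0,0}$ conformally onto~$\D$, taking the center to $0$ and the corners to $\pm1,\pm i$. Define conformal maps $\eta_j\colon Q_{j,0}\to\D$ for all $j$ by
\[
\eta_{j+1}(w)=\overline{\eta_j(2j+2-\overline w)}.
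\]
They extend to Lipschitz homeomorphisms of the closed squares, and $\eta_{j+1}=\overline{\eta_j}$ on the common side of $Q_{j,0}$ and $Q_{j+1,0}$.

Give the right side of $Q_{j,0}$ the label $n_{j+1}$ and its other three sides the label~$n_j$. A vertical side then gets the same label from both adjacent squares. Fix~$j$. For $0\leq l\leq3$ let $\nu_l$ be the label of the side which $\eta_j$ maps to the arc $l\pi/2\leq\theta\leq(l+1)\pi/2$ of the unit circle. Let $\beta$ be the continuous function on $[0,2\pi]$ which vanishes at $0$ and has slope $2\nu_l$ on the $l$-th of these intervals. Then $\beta(2\pi)=2\pi m_j$. Since the labels are odd,
\begin{equation}\label{congruence}
\beta(\theta)\equiv2\nu_l\theta\pmod{2\pi}\quad\text{for } l\pi/2\leq\theta\leq(l+1)\pi/2.
\end{equation}
The slopes of $\beta/m_j$ belong to $\{2/3,1,2\}$. Hence $\chi_j(te^{i\theta})=te^{i\beta(\theta)/m_j}$ defines a homeomorphism of $\overline\D$ which is Lipschitz and $2$-quasiconformal. On $\overline{Q_{j,0}}$ we put
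\[
G_0=J\bigl((\chi_j\circ\eta_j)^{m_j}\bigr).
\]
By~\eqref{congruence} we have $G_0=\cos(2\nu\arg\eta_j)$ on a side with label~$\nu$. So the definitions agree on the vertical sides, $G_0=\pm1$ at the corners, and $G_0$ is real on the horizontal sides. We extend $G_0$ to $\C$ by reflection in the lines $\im w=k$. The resulting map to $\CC$ is locally Lipschitz and $2$-quasiregular, and it satisfies $G_0(\overline w)=\overline{G_0(w)}$ and $G_0(w+2i)=G_0(w)$.

By the measurable Riemann mapping theorem~\cite{Lehto1973}, we have $G_0=G\circ\phi$ with $G$ meromorphic and a $2$-quasiconformal homeomorphism $\phi$ of $\C$ fixing $0$ and~$2i$. This gives~$(a)$.

The map $w\mapsto\phi(\phi^{-1}(w)+2i)$ is conformal and has no fixed point in~$\C$, so it is a translation. Thus $\phi(w+2i)=\phi(w)+2i$. The uniqueness of $\phi$ now yields $\phi(\overline w)=\overline{\phi(w)}$. It follows that $\phi$ preserves each line $\im w=k$, and hence each strip between two such lines. So $x_j:=\phi(j)$ is real and increases with~$j$.

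For $w_0\in\C$, the maps $w\mapsto\phi(w_0+w)-\phi(w_0)$ are $2$-quasiconformal and fix $0$ and~$2i$. They and their inverses therefore form compact families. Hence $|\phi(w)-\phi(w')|\leq C$ if $|w-w'|\leq3$, and $|\phi(w)-\phi(w')|\geq c$ if $|w-w'|\geq1/2$. Since $\phi(j+ik)=x_j+ik$ for even~$k$, this gives $(b)$ and the bounds for $x_{j+1}-x_j$. Finally, $(c)$ follows from the Schwarz lemma for quasiconformal maps, applied to the restriction of $\phi$ to a rectangle made of two squares.
\end{proof}

\subsection{Continuation by reflection}\label{subsec4}

Let $\Omega'$ be one of the two domains bounded by a simple curve which consists of sides of the squares $Q_{j,k}$ and tends to $\infty$ in both directions. Put $\Omega=\phi(\Omega')$ and choose a vertex $w_*\in\partial\Omega$. Let $\psi\colon\Omega\to\H$ be conformal, normalized so that its extension to a homeomorphism of the closures in $\CC$ satisfies $\psi(w_*)=0$ and $\psi(\infty)=\infty$.

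The function $G\circ\psi^{-1}$ takes values in $[-1,1]$ on the imaginary axis. By the reflection principle it extends to a function $g_0$ meromorphic in~$\C$. For $N\in\N$ we put
\begin{equation}\label{defg}
g(z)=g_0(z^N).
\end{equation}
The components of $\C\setminus g^{-1}([-1,1])$ will be called the \emph{cells} of~$g$.

\begin{lemma}\label{reflection}
The function $g$ belongs to $\Speiser_3$. It has the critical values $\pm1$ and $\infty$ and no asymptotic value. Each $P=P_{j,k}\subset\Omega$ gives rise to $2N$ cells, and there are no other cells. Such a cell $V$ is bounded and does not contain~$0$. In $V$ we have $g=J(\eta^{m_j})$ with a conformal map $\eta\colon V\to\D$. The pole $a=\eta^{-1}(0)$ and the point $p=p_{j,k}$ are related by
\begin{equation}\label{cell}
|a|^N=|\psi(p)|\quad\text{and}\quad|a|\lambda_V(a)\asymp\left|\frac{\psi(p)}{\psi'(p)}\right|.
\end{equation}
\end{lemma}

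\begin{proof}
The cells of $g_0$ are the bounded domains $\psi(P)$ and their mirror images in the imaginary axis. Each of them has $N$ conformal preimages under $z\mapsto z^N$. Conformal invariance gives $|a|\lambda_V(a)=N\lambda_P(p)|\psi(p)/\psi'(p)|$, and $\lambda_P(p)\asymp1$ by Lemma~\ref{grid}\,$(b)$. This proves the statements about the cells.

The only critical point of $g_0$ in a cell is the pole. Near a point where $-1<g_0<1$, the set $g_0^{-1}([-1,1])$ is a simple arc, because $G=\pm1$ at the vertices. Such a point is therefore not critical. As $g_0(0)=\pm1$, the critical values of $g$ lie in $\{1,-1,\infty\}$.

The set $g_0^{-1}(\R\cup\{\infty\})$ cuts each cell into finitely many triangles, and $g_0$ maps each closed triangle homeomorphically onto a closed hemisphere. These triangles form a locally finite decomposition of the plane. Let $I$ be one of the three closed arcs into which $\pm1$ and $\infty$ divide $\R\cup\{\infty\}$. Then each component of $g_0^{-1}(\CC\setminus I)$ lies in the union of the triangles meeting at one point, and so it is bounded. The three open sets $\CC\setminus I$ cover~$\CC$. Hence $g_0$ and $g$ have no asymptotic value. Since a transcendental meromorphic function with at most two singular values has asymptotic values, $g$ has exactly three singular values.
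\end{proof}

\begin{lemma}\label{multiplier}
Let $g$ be as above. Suppose that the multiplicity $m$ of a large pole $a$ satisfies $m\asymp\log|a|$. Then each large fixed point $\xi$ of $g$ lies in a cell $V$ whose pole $a$ satisfies
\[
|\xi|\asymp|a|\quad\text{and}\quad|g'(\xi)|\leq C|a|\lambda_V(a)\log|a|.
\]
\end{lemma}

\begin{proof}
If $|\xi|\geq2$, then $\xi$ lies in a cell~$V$. As the cells are bounded, $a\to\infty$ as $\xi\to\infty$. Put $t=\eta(\xi)^m$, so that $J(t)=\xi$. Then $|\xi|\leq1/|t|\leq3|\xi|$, that is,
\begin{equation}\label{eta}
(3|\xi|)^{-1/m}\leq|\eta(\xi)|\leq|\xi|^{-1/m}.
\end{equation}
In particular $1-|\eta(\xi)|\geq1-2^{-1/m}\geq1/(2m)$, and thus $d_V(\xi,a)\leq\log(4m)$. Lemma~\ref{hyp}\,$(c)$ yields $\log|\xi|=\log|a|+O(\log\log|a|)$. Hence $m\asymp\log|\xi|$.

Now~\eqref{eta} shows that $|\eta(\xi)|$ is bounded away from $0$ and~$1$. So $d_V(\xi,a)\leq C$, and Lemma~\ref{hyp} gives $|\xi|\asymp|a|$ and $|\eta'(\xi)|\leq\lambda_V(\xi)\leq C\lambda_V(a)$. Since $|tJ'(t)|\leq1/|t|\leq3|\xi|$, we obtain
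\[
|g'(\xi)|=m|tJ'(t)|\frac{|\eta'(\xi)|}{|\eta(\xi)|}\leq Cm|a|\lambda_V(a).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{theorem1}}\label{proof1}

Let $R$ be as in Section~\ref{subsec2}. We take $r$ so large that
\[
L:=\log(r/R)\geq\max\{4,\tfrac12\log r\}
\]
and that no point of modulus at least $r$ lies in a component of $\{|f|>R\}$ containing~$0$. In the proof of~\eqref{sum} all constants are absolute.

Each fixed point with $r\leq|\xi|<2r$ lies in a component $U$ of $\{|f|>R\}$. Fix such a component, let $m$ and $h$ be as in Lemma~\ref{components}, and let $X_U$ be the set of these fixed points in~$U$. By~\eqref{formula},
\begin{equation}\label{3a}
|f'(\xi)|\geq r\lambda_U(\xi)s_m(L)\quad\text{for }\xi\in X_U.
\end{equation}

We first show that the points of $X_U$ are well separated. Define $\sigma\colon\H\to U$ by $\sigma(w)=h(e^{-w/m})$ if $m<\infty$ and by $\sigma=h$ if $m=\infty$. Then $f(\sigma(w))=Re^w$. Let $\Sigma$ be a branch of $\log\sigma$. By~\eqref{expansion} we have $|\Sigma'(w)|\leq2/\re w\leq1/2$ for $\re w\geq L$.

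The set $W=\sigma^{-1}(X_U)$ lies in the strip $L\leq\re w<L+\log2$, and $\Sigma(w)\equiv w+\log R\pmod{2\pi i}$ for $w\in W$. So if $w,w'\in W$ are distinct, then
\[
\Delta:=(w-w')-(\Sigma(w)-\Sigma(w'))\in2\pi i\Z
\]
and $\frac12|w-w'|\leq|\Delta|\leq\frac32|w-w'|$. It follows that $\Delta\neq0$ and $|w-w'|\geq4\pi/3$. Hence
\begin{equation}\label{3b}
|\im w-\im w'|>3.
\end{equation}

Let $K_U$ be the largest number of points of $X_U$ that lie in one hyperbolic disk of radius $1$ in~$U$. We claim that
\begin{equation}\label{3c}
K_U\leq4m\quad\text{and}\quad K_U\leq CL.
\end{equation}
If $m<\infty$, then $\sigma$ has period $2\pi im$, and~\eqref{3b} shows that $X_U$ has at most $2\pi m/3+1\leq4m$ points. This proves the first inequality, and also the second one if $m\leq L$.

Suppose that $m>L$. Let $\xi,\xi'\in X_U$ with $d_U(\xi,\xi')\leq2$, and let $\sigma(w)=\xi$. By~\eqref{3b} it suffices to find $w'$ with $\sigma(w')=\xi'$ and $|\im w-\im w'|\leq CL$. If $m=\infty$, then $w'=h^{-1}(\xi')$ satisfies $d_\H(w,w')\leq2$, and so $|w-w'|\leq C\re w\leq CL$. If $m<\infty$, put $\zeta=h^{-1}(\xi)$ and $\zeta'=h^{-1}(\xi')$. Both points have modulus at least $e^{-2L/m}\geq e^{-2}$. Since $d_\D(\zeta,\zeta')\leq2$, we have
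\[
|\zeta-\zeta'|\leq C(1-|\zeta|)\leq CL/m.
\]
Thus suitable arguments of $\zeta$ and $\zeta'$ differ by at most $CL/m$, which gives~$w'$. This proves~\eqref{3c}.

For $\xi\in X_U$ let $B(\xi)$ be the hyperbolic disk in $U$ with center $\xi$ and radius~$1$. Its hyperbolic area exceeds~$1$. By Lemma~\ref{hyp} it is contained in $D(0,2e^2r)$ and has Euclidean area at least $e^{-4}\lambda_U(\xi)^{-2}$. No point lies in more than $K_U$ of these disks. Together with~\eqref{3a} this yields
\[
\sum_{\xi\in X_U}\frac1{|f'(\xi)|^2}\leq\frac{e^4K_U}{r^2s_m(L)^2}\area\bigl(U\cap D(0,2e^2r)\bigr).
\]
The components $U$ are disjoint. Summing over them we obtain
\begin{equation}\label{3d}
\sum_{r\leq|\xi|<2r}\frac1{|f'(\xi)|^2}\leq C\sup_U\frac{K_U}{s_m(L)^2},
\end{equation}
where the supremum is taken over the components with $X_U\neq\emptyset$. As $K_U\leq CL$ and $s_m(L)\geq L$, we have proved~\eqref{sum}.

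We turn to~\eqref{lower}. Since $f$ is transcendental, Lemma~\ref{frequency} shows that there are infinitely many fixed points. Let $\Lambda$ be a real number greater than the left side of~\eqref{lower}; if there is none, there is nothing to prove. For large $r$ we have
\[
|f'(\xi)|^2\leq\Lambda(2r)^\rho\log(2r)\quad\text{if } r\leq|\xi|<2r.
\]
By~\eqref{sum}, this annulus contains at most $C\Lambda(2r)^\rho$ fixed points, and they are simple. Summing over dyadic annuli and integrating, we find that $N(r)\leq C_\rho\Lambda r^\rho+O(\log r)$ with $C_\rho$ depending only on~$\rho$. Now Lemma~\ref{frequency} gives
\[
\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho}\leq2^{\rho+1}C_\rho\Lambda,
\]
and~\eqref{lower} follows.\qed

\section{Proof of Theorem~\ref{theorem2}}\label{proof2}

We prove the following proposition. The case $\gamma=1/2$ is used here and the case $\gamma=0$ in Section~\ref{proof4}.

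\begin{proposition}\label{prop}
Let $\rho\in(0,\infty)$ and $\gamma\in\{0,1/2\}$. Then $(n_j)$, $\Omega$ and $N$ can be chosen so that the function $g$ in~\eqref{defg} satisfies $T(r,g)\geq cr^\rho$ for large~$r$, and so that
\begin{equation}\label{4a}
|a|\lambda_V(a)\leq\frac{C|a|^{\rho/2}}{(\log|a|)^\gamma}
\end{equation}
for every cell $V$ with a large pole~$a$. The multiplicity $m$ of $a$ satisfies $m=2$ if $\gamma=0$ and $m\asymp\log|a|$ if $\gamma=1/2$.
\end{proposition}

\begin{proof}
If $\gamma=0$, let $n_j=1$ for all~$j$. If $\gamma=1/2$, let $n_j=1$ for $j<3$, and for $j\geq3$ let $n_j$ be the largest power of $3$ not exceeding $\log j$. In both cases
\begin{equation}\label{4b}
m_j\asymp(\log j)^{2\gamma}\quad\text{as } j\to\infty.
\end{equation}
Choose $N$ such that $\alpha:=\rho/(2N)<1$.

We begin with a model for~$\Omega$. For $z\in\overline\H$ put
\[
\varphi(z)=\int_0^z\frac{(t+e^{1/\alpha})^{\alpha-1}}{(\log(t+e^{1/\alpha}))^\gamma}\,dt,
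\]
with principal branches. The logarithm has real part at least $1/\alpha$ and imaginary part of modulus less than $\pi/2$. With $\delta=\alpha\pi/4$ we thus have
\[
|\arg\varphi'(z)|\leq(1-\alpha)\frac\pi2+\gamma\frac{\alpha\pi}2\leq\frac\pi2-\delta.
\]
In particular $\re\varphi'>0$, so $\varphi$ is injective in $\overline\H$. Integration by parts shows that
\begin{equation}\label{4c}
\varphi(z)\sim\frac{z^\alpha}{\alpha(\log z)^\gamma}\quad\text{and}\quad z\varphi'(z)\sim\alpha\varphi(z)
\end{equation}
as $z\to\infty$ in $\overline\H$. The curve $\varphi(i\R)$ is a graph over the imaginary axis with Lipschitz constant at most $\cot\delta$, and $\Omega_0:=\varphi(\H)$ is the domain to the right of it. Hence
\begin{equation}\label{cone}
D(w+t,t\sin\delta)\subset\Omega_0\quad\text{for } w\in\overline{\Omega_0}\text{ and } t>0.
\end{equation}
Since $\alpha<1$, it follows from~\eqref{4c} that $\re w\asymp|w|$ for large $w\in\overline{\Omega_0}$. Put
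\[
\ell(t)=t^{1/\alpha}(\log t)^{\gamma/\alpha}\quad\text{and}\quad\tau_0(w)=\frac1{\varphi^{-1}(w)}.
\]
Then $\tau_0$ maps $\Omega_0$ conformally onto~$\H$, and~\eqref{4c} yields
\begin{equation}\label{4d}
|\tau_0'(w)|\asymp\frac1{|w|\ell(|w|)}\quad\text{for large } w\in\Omega_0.
\end{equation}

For $k\in\Z$ let $j(k)$ be the smallest integer such that $\overline{P_{j,k}}\subset\Omega_0$ for all $j\geq j(k)$. Let $\Omega$ be the interior of the union of these sets $\overline{P_{j,k}}$, taken over all $k$ and all $j\geq j(k)$. Then $\phi^{-1}(\Omega)$ is bounded by a simple staircase curve, so Section~\ref{subsec4} applies. For large $b$ we have
\begin{equation}\label{squeeze}
\overline{\Omega_0}+b\subset\Omega\quad\text{and}\quad\overline\Omega\subset\Omega_0,
\end{equation}
with closures taken in~$\C$. The second inclusion is clear. For the first one, let $w\in\overline{\Omega_0}+b$ and $w\in\overline{P_{j,k}}$. If $j'\geq j$, then $\overline{P_{j',k}}\subset D(w+x_{j'}-x_j,C)$ by Lemma~\ref{grid}\,$(b)$. By~\eqref{cone} this disk lies in $\Omega_0$ once $b\sin\delta\geq C$. So $j\geq j(k)$ for every $\overline{P_{j,k}}$ containing~$w$, which means that $w\in\Omega$. We fix such a number~$b$.

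Next we compare $\tau:=1/\psi$ with~$\tau_0$. Put $v=\re\tau$ and $v_0=\re\tau_0$. The function $v$ is positive and harmonic in~$\Omega$, vanishes on $\partial\Omega\setminus\{w_*\}$ and tends to $0$ at~$\infty$. The same holds for $v_0$ in~$\Omega_0$, with $0$ in place of~$w_*$. Fix a large $x_*>\max\{b,\re w_*\}$. The line $\re w=x_*$ meets $\overline{\Omega_0}$ in a compact set. By~\eqref{squeeze}, there is thus a constant $C$ such that on this line we have $v\leq Cv_0$ in $\overline\Omega$, and $v_0(w-b)\leq Cv(w)$ in $\overline{\Omega_0}+b$. By the maximum principle both inequalities persist to the right of the line. So
\begin{equation}\label{4e}
cv_0(w-b)\leq v(w)\leq Cv_0(w)\quad\text{for } w\in\Omega_0+b,\ \re w>x_*.
\end{equation}
For these $w$, the inclusions~\eqref{squeeze} also give
\begin{equation}\label{4f}
\lambda_{\Omega_0}(w)\leq\lambda_\Omega(w)\leq\lambda_{\Omega_0}(w-b).
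\end{equation}

Let $\Omega_1=\{w\in\Omega_0+2b\colon\re w>x_*\}$. If $w\in\Omega_1$, then by~\eqref{cone} the segment $[w-b,w]$ has distance at least $b\sin\delta$ from $\partial\Omega_0$. Hence $d_{\Omega_0}(w-b,w)\leq2/\sin\delta$. By Lemma~\ref{hyp}\,$(b)$, the outer terms in~\eqref{4e} are comparable, and so are those in~\eqref{4f}. Since $|\tau'|=\lambda_\Omega v$ and $|\tau_0'|=\lambda_{\Omega_0}v_0$, we conclude from~\eqref{4d} that
\begin{equation}\label{4g}
|\tau'(w)|\asymp\frac1{|w|\ell(|w|)}\quad\text{for } w\in\Omega_1.
\end{equation}
With $w$, the domain $\Omega_1$ contains the ray $\{w+t\colon t\geq0\}$, and $|w+t|\asymp|w|+t$ on this ray. As $\tau(\infty)=0$, integration along the ray yields
\begin{equation}\label{4h}
|\tau(w)|\leq\frac C{\ell(|w|)}\quad\text{for } w\in\Omega_1.
\end{equation}

These two estimates hold in fact at every large pole $p=p_{j,k}\in\Omega$, however close it is to $\partial\Omega$. Indeed, by~\eqref{cone} and Lemma~\ref{grid} there is $s\in\N$, independent of~$p$, such that $p'=p_{j+s,k}$ lies in~$\Omega_1$. We have $|p-p'|\leq C$, and $d_\Omega(p,p')\leq C$ by Lemma~\ref{grid}\,$(c)$. Lemma~\ref{hyp}\,$(b)$ gives $|\tau'(p)|\asymp|\tau'(p')|$, and Lemma~\ref{hyp}\,$(c)$, applied in~$\H$, gives $|\tau(p)|\asymp|\tau(p')|$. So~\eqref{4g} and~\eqref{4h} hold for $w=p$. In the other direction we have
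\[
|\tau(p)|\geq v(p)=\frac{|\tau'(p)|}{\lambda_\Omega(p)}\geq\frac12|\tau'(p)|\dist(p,\partial\Omega).
\]
In terms of $\psi=1/\tau$ we have shown that
\begin{equation}\label{4i}
c\,\ell(|p|)\leq|\psi(p)|\leq\frac{C|p|\,\ell(|p|)}{\dist(p,\partial\Omega)}
\quad\text{and}\quad
\left|\frac{\psi(p)}{\psi'(p)}\right|\leq C|p|.
\end{equation}

Now let $a$ be a pole of $g$ corresponding to~$p$, so that $|a|^N=|\psi(p)|$. Since $N\alpha=\rho/2$, the first inequality in~\eqref{4i} gives
\[
|p|\leq\frac{C|a|^{\rho/2}}{(\log|a|)^{\gamma}}.
\]
Combining this with~\eqref{cell} and the last inequality in~\eqref{4i} we obtain~\eqref{4a}. As $\dist(p,\partial\Omega)\geq c$, it also follows from~\eqref{4i} that $\log|a|\asymp\log|p|$. Since $|p|\asymp\re p\asymp j$, the statement about $m$ follows from~\eqref{4b}.

It remains to count the poles. For large~$t$, the disk $D(2t,t\sin\delta)$ contains at least $ct^2$ of the points $p_{j,k}$, by Lemma~\ref{grid}\,$(b)$. By~\eqref{cone} and~\eqref{squeeze} they lie in $\Omega$ and have distance at least $ct$ from $\partial\Omega$. So~\eqref{4i} gives $|\psi(p)|\leq C\ell(t)$ for each of them. Using~\eqref{4b} we find that
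\[
n(C\ell(t),g_0)\geq ct^2(\log t)^{2\gamma}=c\,\ell(t)^{2\alpha}.
\]
Hence $n(r,g)\geq n(r^N,g_0)\geq cr^\rho$ and thus $T(r,g)\geq cr^\rho$ for large~$r$.
\end{proof}

To prove Theorem~\ref{theorem2}, let $f=g$ be the function obtained for $\gamma=1/2$. Then $f\in\Speiser_3$ by Lemma~\ref{reflection}. Lemma~\ref{multiplier} and~\eqref{4a} show that
\[
|f'(\xi)|\leq C\frac{|\xi|^{\rho/2}}{\sqrt{\log|\xi|}}\log|\xi|
\]
for all large fixed points, which is~\eqref{upper}. In view of~\eqref{lower}, this implies that $T(r,f)=O(r^\rho)$. The opposite inequality is contained in Proposition~\ref{prop}.\qed

\section{Proof of Theorem~\ref{theorem3}}\label{proof3}

Let $n_j=1$ for $j<1$, and for $j\geq1$ let $n_j$ be the largest power of $3$ not exceeding~$j$. Then $m_j\asymp j$ as $j\to\infty$. We apply Section~\ref{subsec4} with $N=1$ and
\[
\Omega'=\{x+iy\colon x>0,\ 0<y<1\},
\]
and put $f=g$. Then $f\in\Speiser_3$.

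Outside a bounded set, $\Omega$ coincides with~$\Omega'$. Regard $1/\psi$ as a function of $q=e^{-\pi w}$. It is then univalent in a small half-disk centered at~$0$, and it maps the diameter into the imaginary axis and $0$ to~$0$. By reflection it extends conformally to a neighborhood of~$0$. Hence
\[
\log|\psi(w)|=\pi\re w+O(1)\quad\text{and}\quad\frac{\psi'(w)}{\psi(w)}\to\pi
\]
as $w\to\infty$ in~$\Omega$. By~\eqref{cell}, a pole $a$ corresponding to $p_{j,0}$ satisfies $\log|a|\asymp j\asymp m_j$ and $|a|\lambda_V(a)\asymp1$ for large~$j$. Lemma~\ref{multiplier} now gives $|f'(\xi)|\leq C\log|\xi|$, and the opposite inequality is~\eqref{EL}. The left side of~\eqref{lower} thus vanishes for every $\rho>0$, so $f$ has order~$0$.\qed

\section{Proof of Theorem~\ref{theorem4}}\label{proof4}

Let $f$ be as in~$(a)$. By Lemma~\ref{components}, all components of $\{|f|>R\}$ are bounded, and $m\leq M$ for all but finitely many of them. So if $r$ is large, then the components occurring in~\eqref{3d} satisfy $K_U\leq4M$ and
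\[
s_m(L)\geq s_M(L)\geq\frac14\left(\frac rR\right)^{1/M}.
\]
It follows that
\[
\sum_{r\leq|\xi|<2r}\frac1{|f'(\xi)|^2}\leq\frac C{r^{2/M}},
\]
where $C$ now depends on $R$ and~$M$. Suppose that $|f'(\xi)|^2\leq\Lambda|\xi|^{\rho+2/M}$ for large~$\xi$. Then the annulus $r\leq|z|<2r$ contains at most $C\Lambda(2r)^\rho$ fixed points for large~$r$. As at the end of Section~\ref{proof1}, Lemma~\ref{frequency} yields $\limsup_{r\to\infty}T(r,f)/r^\rho\leq C\Lambda$. This proves~$(a)$.

For $(b)$, let $g$ be the function given by Proposition~\ref{prop} with $\gamma=0$. Put $\omega=e^{2\pi i/M}$ if $M\geq2$ and $\omega=-1$ if $M=1$. Then $u:=1-2\omega$ does not lie in $[-1,1]$. We define
\[
f=\Phi\circ g,\quad\text{where}\quad\Phi(w)=\left(\omega\,\frac{w+1}{w-u}\right)^M.
\]
The function $\Phi$ maps $-1$, $1$ and $\infty$ to $0$, $1$ and~$\omega^M$. If $M\geq2$, then its critical values are $0$ and~$\infty$. So the critical values of $f$ are $0,1,\infty$ if $M\geq2$ and $0,1,-1$ if $M=1$. Since $\Phi$ is rational and $g$ has no asymptotic value, $f$ has none either. Thus $f\in\Speiser_3$. The poles of $f$ are the $u$-points of~$g$. These are simple, so all poles of $f$ have multiplicity~$M$. Moreover, $T(r,f)=M\,T(r,g)+O(1)\geq cr^\rho$ for large~$r$.

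Let $\xi$ be a large fixed point of~$f$. From $\Phi(g(\xi))=\xi$ we get
\[
|g(\xi)-u|\asymp|\xi|^{-1/M}\quad\text{and}\quad|\Phi'(g(\xi))|\asymp|\xi|^{1+1/M}.
\]
In particular $\xi$ lies in a cell $V$ of~$g$, say with pole~$a$. In this cell we have $g=J(\eta^2)$. As $g(\xi)$ is close to~$u$, the point $\eta(\xi)$ lies in a fixed compact subset of $\D\setminus\{0\}$. Hence $d_V(\xi,a)\leq C$ and $|g'(\xi)|\leq C|\eta'(\xi)|\leq C\lambda_V(\xi)$. By Lemma~\ref{hyp} and~\eqref{4a} we have $|\xi|\asymp|a|$ and
\[
|g'(\xi)|\leq C\lambda_V(a)\leq C|\xi|^{\rho/2-1}.
\]
The chain rule now gives $|f'(\xi)|\leq C|\xi|^{\rho/2+1/M}$. Finally, this estimate and part~$(a)$ show that $T(r,f)=O(r^\rho)$.\qed

\end{document}
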